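\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rmtop}{\mathrm{top}}

\title{Tail Exchanges and the Ideals of Gaussian Tree Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sullivant proved that conditional independence constraints of degrees one and
two generate the vanishing ideal of a Gaussian Bayesian network on any oriented
tree. We give a short proof of this theorem. It uses a single move, the exchange
of the tails of two treks, and a single counting observation, which shows that a
useful move is always available. The argument also applies when an arbitrary set
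of variables is hidden, and to every directed acyclic graph with at most one trek
between any two vertices.
\end{abstract}

\maketitle


\section{Introduction}

In a Gaussian Bayesian network, each vertex of a directed acyclic graph (DAG)
carries a random variable, which is a linear function of its parents plus
independent Gaussian noise. Such models go back to Wright's path analysis
\cite{Wright}. The polynomial relations among their covariances are used in causal
inference to test a graph against data \cite{SGS}.

A DAG $G$ gives rise to two ideals of such relations. The vanishing ideal $I_G$
contains all of them, while the conditional independence ideal $C_G$ is generated
by the determinants that one reads off from $d$-separation. The two can differ.
The main theorem of Sullivant's paper \cite[Thm 5.8]{Sullivant} is that they agree
for every tree $T$, however its edges are oriented, and that $I_T$ is generated by
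variables $\sigma_{ij}$ and tetrads $\sigma_{ij}\sigma_{kl}-\sigma_{il}\sigma_{kj}$.
Our purpose is to give a simpler proof.

The proof in \cite{Sullivant} encodes the two terms of a binomial as
lexicographically ordered tableaux, and applies quadratic moves until their first
rows agree. It has two cases, according to the position of the first disagreement.
In each case the natural move may be illegal, and then a third row has to be found
and two moves combined. The quadrics are identified with conditional independence
constraints by way of the tetrad representation theorem
\cite[Thm 4.3 and Prop 4.7]{Sullivant}. Among later results, the theorem of Misra
and Sullivant on undirected block graphs \cite{MS1} gives another route for trees
with a single source. It passes to an initial algebra and builds up from graphs
with one central vertex. Am\'endola, Drton, Grosdos, Homs, and Robeva \cite{ADGHR}
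extend the quadratic generation for trees to third moments, and other DAGs with
toric ideals are studied in \cite{MS2}.

We take from \cite{Sullivant} the monomial parametrization, the quadratic moves,
and the plan of producing a common factor. The new point is that \emph{the natural
move is never illegal in both terms at once}. Where two treks part ways, we reroute
the one that leaves along the less frequently used edge. This removes the ordering,
the division into cases, and the third row. The comparison is modeled on the
switching argument for the Havel--Hakimi theorem on degree sequences
\cite{Havel,Hakimi}. Moreover, each move visibly comes from a $d$-separation, so
the tetrad representation theorem is not needed.

Section \ref{sec:prelim} recalls the definitions and the standard inclusion
$C_G\subseteq I_G$. That inclusion rests on the global Markov property, which is
the only result on graphical models that we quote. Section \ref{sec:tails}
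describes the move, and Section \ref{sec:tree} proves the theorem. Section
\ref{sec:ext}, which is not part of the proof, extends the result to hidden
variables and to graphs with unique treks.


\section{Treks and Conditional Independence}\label{sec:prelim}

Everything in this section is standard. Let $G$ be a DAG on $[n]=\{1,\dots,n\}$,
labeled so that $k\to j$ implies $k<j$. Its model consists of the covariance
matrices of the random vectors defined by
$$X_j=\sum_{k\to j}\lambda_{kj}X_k+W_j ,$$
where the $\lambda_{kj}$ are real and the $W_j$ are independent Gaussians with
positive variances. Let $\Sigma=(\sigma_{ij})$ be a symmetric matrix of
indeterminates, and let $I_G\subseteq\cc[\Sigma]$ be the ideal of polynomials that
vanish on the model.

A \emph{path} may traverse edges in either direction but repeats no vertex. It is
\emph{trivial} if it has just one vertex. An interior vertex is a \emph{collider}
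if both of its edges on the path point into it, and a \emph{non-collider}
otherwise. A \emph{trek} is a path $P$ without colliders. It has a unique vertex
$\rmtop(P)$ from which all its edges point away. Define a ring homomorphism
$\phi:\cc[\Sigma]\to\cc[a,\lambda]$ by
$$\phi(\sigma_{ij})=\sum_{\text{treks $P$ from $i$ to $j$}}
a_{\rmtop(P)}\prod_{e\in P}\lambda_e .$$

\begin{prop}[Trek rule \cite{Wright,SGS}]\label{prop:trek}
$I_G=\ker\phi$.
\end{prop}

\begin{proof}
Put $a_j=\mathrm{Var}(X_j)$. For $i<j$ we have
$\mathrm{Cov}(X_i,X_j)=\sum_{k\to j}\lambda_{kj}\mathrm{Cov}(X_i,X_k)$.
The largest vertex of a trek is one of its ends, so the treks from $i$ to $j$ are
exactly the treks from $i$ to a parent $k$ of $j$, followed by $k\to j$. By
induction, $\mathrm{Cov}(X_i,X_j)$ is the value of $\phi(\sigma_{ij})$ at
$(a,\lambda)$. Since $a_j-\mathrm{Var}(W_j)$ is a polynomial in $\lambda$ and
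$a_1,\dots,a_{j-1}$, the points $(a,\lambda)$ that occur form a nonempty real open
set, which is Zariski dense.
\end{proof}

\begin{defn}
A set $C$ \emph{blocks} a path if the path has a non-collider in $C$, or a collider
with no descendant in $C$. (A vertex counts as its own descendant.) For disjoint
$A,B,C\subseteq[n]$, the set $C$ \emph{$d$-separates} $A$ from $B$ if it blocks
every path from $A$ to $B$. The ideal $C_G$ is generated by the minors of order
$\#C+1$ of the submatrices $\Sigma_{A\cup C,B\cup C}$, taken over all such triples.
\end{defn}

\begin{prop}\label{prop:markov}
$C_G\subseteq I_G$.
\end{prop}

\begin{proof}
The global Markov property \cite[\S3.2.2]{Lauritzen} states that if $C$
$d$-separates $A$ from $B$, then $X_A$ and $X_B$ are conditionally independent
given $X_C$. Their conditional covariance
$\Sigma_{A,B}-\Sigma_{A,C}\Sigma_{C,C}^{-1}\Sigma_{C,B}$ therefore vanishes on the
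model. This is the Schur complement of $\Sigma_{C,C}$ in
$\Sigma_{A\cup C,B\cup C}$, so the latter matrix has rank $\#C$ there.
\end{proof}


\section{Tetrads from Tail Exchanges}\label{sec:tails}

Let $T$ be a \emph{tree}, that is, any orientation of an undirected tree. A trek
$P$ is then determined by its ends $i$ and $j$. We write $\sigma_P=\sigma_{ij}$,
and we identify $P$ with its reversal. Concatenation of paths is denoted by
juxtaposition.

\begin{defn}
Suppose that a trek $P$, read in one of its two directions, equals $P_0\alpha$,
where $\alpha$ is a directed path starting at $v$. Then $\alpha$ is a \emph{tail}
of $P$ at $v$. Both $P_0$ and $\alpha$ are allowed to be trivial.
\end{defn}

Every edge of a trek is the first edge of a tail: follow the trek in the direction
of that edge.

\begin{lemma}\label{lem:exchange}
Let $P=P_0\alpha$ and $Q=Q_0\beta$ be treks with tails $\alpha$ and $\beta$ at the
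same vertex $v$. Suppose that $\alpha$ does not begin with an edge of $Q$, and
$\beta$ does not begin with an edge of $P$. Then $P_0\beta$ and $Q_0\alpha$ are
treks with the same tops as $P$ and $Q$, respectively, and
\begin{equation}\label{eq:tetrad}
\sigma_{P_0\alpha}\,\sigma_{Q_0\beta}-\sigma_{P_0\beta}\,\sigma_{Q_0\alpha}
\end{equation}
belongs to $C_T$.
\end{lemma}

\begin{proof}
Neither of the walks $P_0\beta$ and $Q_0\alpha$ uses an edge twice in succession.
In a tree, this makes them paths. Appending a directed path to a trek creates no
collider and does not move the top.

If $P$ runs from $i$ to $j$ and $Q$ from $k$ to $l$, then \eqref{eq:tetrad} is the
tetrad $\sigma_{ij}\sigma_{kl}-\sigma_{il}\sigma_{kj}$. Our four treks are the only
paths from $\{i,k\}$ to $\{j,l\}$, and they all contain $v$. Hence
$A=\{i,k\}\setminus\{v\}$ and $B=\{j,l\}\setminus\{v\}$ are disjoint and are
$d$-separated by $\{v\}$. The tetrad is zero or, up to sign, a $2\times2$ minor of
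$\Sigma_{A\cup\{v\},B\cup\{v\}}$.
\end{proof}

A \emph{trek monomial} is a product of variables $\sigma_P$, which we regard as a
multiset of treks. An \emph{exchange} replaces two of its treks $P$ and $Q$, as in
Lemma \ref{lem:exchange}, by $P_0\beta$ and $Q_0\alpha$. It preserves the tops and
the edges with their multiplicities, so it preserves the image under $\phi$.


\section{The Ideal of a Tree}\label{sec:tree}

\begin{thm}[Sullivant {\cite[Thm 5.8]{Sullivant}}]\label{thm:main}
Every tree $T$ satisfies $I_T=C_T$. This ideal is generated by the tetrads
\eqref{eq:tetrad} and the variables $\sigma_{ij}$ for which no trek joins $i$ to
$j$.
\end{thm}

The theorem follows by induction from the next lemma.

\begin{lemma}\label{lem:common}
Let $m$ and $m'$ be trek monomials of positive degree with $\phi(m)=\phi(m')$.
After suitable exchanges in $m$ and in $m'$, the two have a trek in common.
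\end{lemma}

\begin{proof}
Let $w(e)$ be the exponent of $\lambda_e$ in $\phi(m)=\phi(m')$. It counts the
treks through the edge $e$, in $m$ as well as in $m'$. Give a tail the weight
$w(e)$ of its first edge $e$, or weight $0$ if it is trivial.

Some $a_r$ divides $\phi(m)$, so there are treks $P$ in $m$ and $P'$ in $m'$ with
the same top $r$. It suffices to show that if $P\neq P'$, then one exchange
increases the number of edges they share, while keeping both tops at $r$.

Since $T$ is a tree, $R=P\cap P'$ is a path containing $r$. Reading the treks in
suitable directions, we can write
$$P=\gamma R\alpha,\qquad P'=\gamma'R\alpha',$$
with $\alpha$ and $\alpha'$ not both trivial. As $r$ lies on $R$, both are tails at
the last vertex of $R$. \emph{By the symmetry between $m$ and $m'$, we may assume
that $\alpha$ weighs no more than $\alpha'$.} Then $\alpha'$ has positive weight,
so it has a first edge $e'$, and this edge is not in $P$.

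Among the $w(e')$ treks of $m$ through $e'$, there is a trek $Q$ such that $\alpha$
does not begin with an edge of $Q$. Otherwise $\alpha$ would have a first edge $e$
lying in all of them and also in $P$, which would give $w(e)>w(e')$.

Let $\beta$ be the tail of $Q$ that begins with $e'$. By Lemma \ref{lem:exchange}
we may exchange $\alpha$ and $\beta$. This replaces $P$ by $\gamma R\beta$, which
has top $r$ and shares both $R$ and $e'$ with $P'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $J$ be generated by the listed polynomials. If no trek joins $i$ to $j$, then
the empty set $d$-separates them, so $\sigma_{ij}\in C_T$. Together with Lemma
\ref{lem:exchange} and Proposition \ref{prop:markov}, this gives
$J\subseteq C_T\subseteq I_T$.

The map $\phi$ kills the listed variables and sends trek monomials to monomials.
Grouping the terms of a polynomial by their images, we see that $I_T=\ker\phi$ is
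spanned, modulo those variables, by the differences $m-m'$ of trek monomials with
$\phi(m)=\phi(m')$. Such $m$ and $m'$ have the same degree, namely the degree of
their image in the $a_i$. We show that $m-m'\in J$ by induction on this degree. In
degree zero, $m=m'=1$. In positive degree, Lemma \ref{lem:common} gives
$m\equiv\sigma_Pm_1$ and $m'\equiv\sigma_Pm_1'$ modulo $J$, with
$\phi(m_1)=\phi(m_1')$. By induction $m_1-m_1'\in J$, and so $m-m'\in J$.
\end{proof}

The following example shows why it matters which monomial is changed.

\begin{ex}
Let $T$ have the edges $1\to j$ for $j=2,\dots,6$, and take
$m=\sigma_{23}\sigma_{34}\sigma_{56}$ and $m'=\sigma_{24}\sigma_{35}\sigma_{36}$.
The treks $2\leftarrow1\to3$ in $m$ and $2\leftarrow1\to4$ in $m'$ part ways at
vertex $1$. No single exchange turns the first into the second, because the only
trek of $m$ through $1\to4$ already uses $1\to3$. But $1\to4$ has weight $1$ and
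$1\to3$ has weight $2$, so the proof changes $m'$ instead. It replaces
$\sigma_{24}\sigma_{35}$ by $\sigma_{23}\sigma_{45}$, and we obtain
$$m-m'=\sigma_{36}(\sigma_{23}\sigma_{45}-\sigma_{24}\sigma_{35})
+\sigma_{23}(\sigma_{34}\sigma_{56}-\sigma_{36}\sigma_{45}).$$
Both tetrads come from conditioning on $X_1$. \qed
\end{ex}


\section{Two Extensions}\label{sec:ext}

\subsection{Hidden Variables}

If only the variables indexed by $O\subseteq[n]$ are observed, the vanishing ideal
of the marginal model is $I_{T,O}=I_T\cap\cc[\sigma_{ij}\mid i,j\in O]$. When $O$
is the set of leaves of a rooted tree, the following is \cite[Cor 6.5]{Sullivant}.

\begin{cor}
For every tree $T$ and every $O\subseteq[n]$, the ideal $I_{T,O}$ is generated by
those polynomials of Theorem \ref{thm:main} whose indices all lie in $O$.
\end{cor}

\begin{proof}
Write $f\in I_{T,O}$ in terms of the generators of $I_T$, and set to zero every
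variable with an index outside $O$. This fixes $f$ and the generators with all
indices in $O$. It kills the other generators, because the two terms of a tetrad
involve the same indices.
\end{proof}

\subsection{Graphs with Unique Treks}

Misra and Sullivant \cite[\S2]{MS2} observe that $I_G$ is toric whenever any two
vertices of $G$ are joined by at most one trek. They also note that every simple
undirected graph yields such a DAG, on replacing each edge $ij$ by
$i\leftarrow v_{ij}\to j$. Our proof determines the generators for this whole
class.

\begin{thm}
If a DAG $G$ has at most one trek between any two vertices, then $I_G=C_G$, and
this ideal is generated by variables and tetrads.
\end{thm}

\begin{proof}
Besides the uniqueness of treks, Sections \ref{sec:tails} and \ref{sec:tree} used
the tree hypothesis three times: to see that $P_0\beta$ and $Q_0\alpha$ are paths,
that $P\cap P'$ is a path, and that $\{v\}$ $d$-separates $A$ from $B$.

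Let $D_r$ be the subgraph induced on the descendants of a vertex $r$. Directed
paths are treks, so each vertex of $D_r$ is reached from $r$ by exactly one
directed path. Thus $D_r$ is a tree. Now $P_0\beta$ lies in $D_{\rmtop(P)}$,
$Q_0\alpha$ lies in $D_{\rmtop(Q)}$, and two treks with top $r$ both lie in $D_r$.
This settles the first two points.

For the third, let $s\in A$ and $t\in B$. The only trek between them contains $v$,
so $s\ne t$ and $\{v\}$ blocks this trek. Also, $t$ is a descendant of $v$, being
the end of a tail at $v$. Suppose that some path $S$ from $t$ to $s$ is not blocked
by $\{v\}$. Then $S$ has a first collider $c$, and $v$ is a descendant of $c$. The
part of $S$ from $t$ to $c$ is a trek with top $u\neq c$. The directed path from
$u$ to $t$ along $S$ consists of $t$ and non-colliders of $S$, so it avoids $v$.
But there is also a directed path from $u$ through $c$ and $v$ to $t$. This
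contradicts the uniqueness of treks.
\end{proof}


\end{document}
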